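# Sharp first passage time bounds for diffusion with an arbitrary stationary diffusion coefficient

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the first passage time (FPT) of a particle whose diffusion coefficient (DC) is any nonnegative stationary process with finite mean $D_m$. Positive ergodic DCs are known to favor early arrivals, an effect that fades for distant targets. We determine the size of the deviation from Brownian motion. At every target distance $x_0$, the largest difference between the two cumulative FPT distributions is bounded above and below by a truncated variance of the time-averaged DC, with constants independent of the DC. Ergodicity is therefore necessary and sufficient for convergence to the Lévy-Smirnov distribution, and the convergence holds in total variation. We also find all convergence speeds that bounded equilibrium DCs can produce. On the half-line, no DC gives an excess of arrivals after the time $0.353\,x_0^2/D_m$, and this threshold is sharp. Finally, we derive an exact formula for the change in the mean FPT. Fluctuations that obey detailed balance never shorten the mean FPT. Without detailed balance, a finite-state Markov DC can shorten it for every starting point, contrary to the accepted view. The gain is at most a factor of two, and this factor is optimal over geometries.

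## I. Introduction

The diffusion coefficient (DC) of a particle often varies along its trajectory. The cause may be a rearranging environment, as in soft matter [1], or a change of shape, as in proteins [2]. Such motion is described by diffusing diffusivity (DD) models, where the DC varies continuously [3,4], and by switching diffusivity (SD) models, where it jumps [5].

For reactions and searches, the relevant quantity is the first passage time (FPT). In solvable DD and SD models, fluctuations broaden the FPT distribution [6,7]. In the minimal DD model, particles initially arrive sooner than Brownian particles with the same mean DC, and are later overtaken [8]. The early advantage matters when many particles search together [9]. For a single particle, fluctuations are generally held to lengthen the mean FPT [6,10].

Uchida, Miyoshi, and Washizu took up these questions for a broad class of positive DCs [11]. They found an excess of early arrivals throughout the class. For ergodic DCs, they found that the excess vanishes for distant targets, that the FPT distribution approaches the Lévy-Smirnov distribution, and that the mean FPT diverges. They related the speed of convergence to the variance of the time-averaged DC, but gave no error bound. They left open the case of DCs that can vanish.

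It is thus not known how large the early advantage can be, how long it can last, or how fast it disappears with distance. Nor is it known whether it must always be paid for by a longer mean FPT. The present study answers these questions for all stationary DCs with finite mean. Section II defines the model. Section III expresses the excess of arrivals through a Taylor remainder and estimates it. Section IV states and derives the FPT properties. Section V compares them with earlier work, and Sec. VI concludes.

## II. Model

The position of the particle obeys

$$
\frac{d\boldsymbol x(t)}{dt}=\sqrt{2D(t)}\,\boldsymbol\xi(t), \tag{1}
$$

where $\boldsymbol\xi$ is a standard Gaussian white noise. The process $D(t)\ge0$, $t\in\mathbb R$, is stationary and independent of $\boldsymbol\xi$. Its paths are right-continuous with left limits, and $0<D_m=\langle D\rangle<\infty$. It may vanish, and its variance may be infinite.

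We put $h=D/D_m$ and set $D_m=1$. Physical units are recovered by replacing each time $t$ with $D_mt$. Define

$$
A(t)=\int_0^t h(s)\,ds,\qquad H(t)=\frac{A(t)}{t},\qquad Y(t)=A(t)-t. \tag{2}
$$

By Birkhoff's theorem, $H(t)$ converges almost surely and in mean to a shift-invariant limit $H_\infty$. We call the DC *ergodic* if $H_\infty=1$, which is the property used in Ref. [11]. We call it an *equilibrium DC* if $D(t)$ is a function of the state $Z(t)$ of a stationary Markov process that obeys detailed balance.

The particle starts at a point at distance $x_0>0$ from an absorbing boundary. Changing $x_0$ means dilating the whole geometry. Let $T$ be the FPT for $D\equiv1$. We denote its cumulative distribution by $F$, its density by $f$, and its survival probability by $V=1-F$. We assume that $T$ is finite, that $f\in C^1[0,\infty)$, and that for $x_0=1$ there are positive constants $K,\theta,u_0$ with

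$$
f(u)+(1+u)|f'(u)|\le K(1+u)^{-1-\theta}, \tag{3a}
$$

$$
f'(u)<0\quad(u\ge u_0), \tag{3b}
$$

$$
F(u)=o(u^2)\quad(u\to0). \tag{3c}
$$

The main example is the half-line, where $\theta=1/2$ and $T$ has the Lévy-Smirnov distribution

$$
F(u)=\operatorname{erfc}\frac{x_0}{2\sqrt u},\qquad f(u)=\frac{x_0\,e^{-x_0^2/4u}}{\sqrt{4\pi u^3}}. \tag{4}
$$

Every smooth bounded connected domain also qualifies. At long times, the lowest mode dominates the eigenfunction expansion and has a positive coefficient. At $u=0$, all derivatives of $F$ vanish by interior regularity of the heat equation. Outside a sphere in three dimensions, all arrival probabilities equal those of the half-line times a constant [11], so the half-line results carry over.

Below, $c$ and $K'$ are positive constants that may change from line to line. The notation $X\asymp X'$ means that $X/X'$ lies between two positive constants.

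## III. FPT distribution

### A. Overview of the method

For a given path of the DC, the particle is a Brownian particle observed at the operational time $A(t)$ [4,6,11]. The FPT $\tau$ therefore has the cumulative distribution and density

$$
F_D(t)=\langle F(A(t))\rangle,\qquad g(t)=\langle h(t)f(A(t))\rangle. \tag{5}
$$

We write $Q=1-F_D$. Since $\langle A(t)\rangle=t$, the excess cumulative probability is

$$
\Delta(t)\equiv F_D(t)-F(t)=-\langle B(A(t),t)\rangle, \tag{6}
$$

where

$$
B(a,t)=F(t)+f(t)(a-t)-F(a). \tag{7}
$$

The remainder $B$ is quadratic for $a$ near $t$, but only linear for large $a$. We accordingly measure fluctuations by a truncated variance:

$$
\phi(y)=\frac{y^2}{1+|y|},\qquad w(t)=\langle\phi(H(t)-1)\rangle,\qquad W(L)=\sup_{t\ge L}w(t). \tag{8}
$$

We always have $w\le\langle|H-1|\rangle\le2$. If $h\le M$, then $\operatorname{Var}H/(1+M)\le w\le\operatorname{Var}H$.

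At short times $B$ takes both signs, and the average in Eq. (6) can cancel. We avoid this by finding a time window in which $B$ has one sign. Stationarity then shows that this window controls all other times.

### B. Estimates for the time-averaged DC

The function $\phi$ is even and convex. It satisfies $|\phi'|\le1$, and $\phi(ry)\le r^2\phi(y)$ for $r\ge1$.

For an integer $n$, $H(nt)$ is the average of $n$ variables distributed as $H(t)$. Convexity gives $w(nt)\le w(t)$, and hence

$$
W(L)=\sup_{L\le t\le2L}w(t). \tag{9}
$$

Shorter times are controlled by

$$
\langle\phi(Y(s)/L)\rangle\le9W(L)\qquad(|s|\le L). \tag{10}
$$

To prove this for $s\ge0$, write $Y(s)=Y(s+L)-[Y(s+L)-Y(s)]$. Then $Y(s)/L=\alpha y+y'$, where $\alpha=1+s/L\le2$, $y=H(s+L)-1$, and $-y'$ is distributed as $H(L)-1$. The properties of $\phi$ give

$$
\phi(\alpha y+y')\le(\alpha+1)\,[\alpha\phi(y)+\phi(y')].
$$

Averaging yields Eq. (10). Negative $s$ is covered because $Y(-s)$ is distributed as $-Y(s)$.

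For $L\le t\le L'$, we have $w(t)\le(L'/L)^2\langle\phi(Y(t)/L')\rangle$. It follows that

$$
W(L)\le9\,(L'/L)^2\,W(L')\qquad(L\le L'). \tag{11}
$$

### C. Estimates for the remainder

Here $x_0=1$, and the constants depend only on the geometry. The first estimate is

$$
|B(a,t)|\le K'\phi\!\left(\frac{a-t}{\max(t,1)}\right)\qquad(a,t\ge0). \tag{12}
$$

Let $m=\max(t,1)$ and $y=(a-t)/m$. If $|y|\le1/2$, every $u$ between $a$ and $t$ has $1+u\ge m/2$. Taylor's theorem and Eq. (3a) then give $|B|\le2Ky^2\le3K\phi(y)$. If $|y|>1/2$, then $|B|\le1+K|y|\le3(2+K)\phi(y)$. This proves Eq. (12).

The second estimate states that there is a time $t_1>\max(1,u_0)$ such that, for all $a\ge0$,

$$
B(a,t)\ge0\quad(t\ge t_1),\qquad B(a,t)\ge c\,\phi(a/t-1)\quad(t_1\le t\le2t_1). \tag{13}
$$

By Eq. (3b), $f$ is positive and $F$ is strictly concave on $[u_0,\infty)$. For each fixed $u$,

$$
\inf_{a\le u}B(a,t)\ge F(t)-tf(t)-F(u)\ \longrightarrow\ V(u)>0\qquad(t\to\infty). \tag{14}
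$$

Choose $t_1$ so that this lower bound, with $u=u_0$, is positive for all $t\ge t_1$. Together with strict concavity, this gives $B(a,t)>0$ whenever $t\ge t_1$ and $a\ne t$.

The ratio $B(a,t)/\phi(a/t-1)$ tends to $-t^2f'(t)/2>0$ as $a\to t$, and to $tf(t)>0$ as $a\to\infty$. It therefore extends to a positive continuous function on the compact set $[0,\infty]\times[t_1,2t_1]$. Its minimum there is the constant $c$ in Eq. (13).

## IV. FPT properties

### A. General properties

**Property 1.** *The probability of eventual absorption is $P(H_\infty>0)$. In particular, it is one for every ergodic DC.*

If $H_\infty>0$, then $A(\infty)=\infty$. The event $E=\{H_\infty=0\}$ is shift invariant, so $\langle H(t)\mathbf 1_E\rangle$ does not depend on $t$ and equals its limit, zero. Thus $A\equiv0$ on $E$, and the claim follows from Eq. (5).

For the next property, let $z_*\approx0.842$ be the positive root of $\sqrt\pi\operatorname{erfc}z=ze^{-z^2}$. Put $t_*=x_0^2/(4z_*^2)\approx0.353\,x_0^2$. On the half-line, $F(t_*)\approx0.234$.

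**Property 2.** *On the half-line, every nonconstant DC has $F_D(t)/F(t)\to\infty$ as $t\to0$. On the other hand, every DC satisfies*

$$
F_D(t)\le F_*(t)\equiv\begin{cases}F(t_*)\,t/t_*, & t\le t_*,\\ F(t), & t\ge t_*.\end{cases} \tag{15}
$$

*At each $t$, $F_*(t)$ is the supremum of $F_D(t)$ over positive ergodic DCs. Hence an excess is possible at time $t>0$ if and only if $t<t_*$. The mean FPT is infinite for every DC, ergodic or not.*

The short-time statement follows as in Ref. [11]. For a nonconstant DC, $P(h(0)>r)>0$ for some $r>1$. Since $H(t)\to h(0)$, we have $F_D(t)\ge cF(rt)$ for small $t$, and $F(rt)/F(t)\to\infty$.

For Eq. (15), note that $f'>0$ below $x_0^2/6$ and $f'<0$ above it. The function $uf(u)-F(u)$ has derivative $uf'(u)$, starts at zero, and tends to $-1$. It therefore has one positive zero, which is $t_*$ by Eq. (4). This zero lies in the concave region and maximizes $F(u)/u$. Thus $F_*$ is concave and $F\le F_*$, and Jensen's inequality gives Eq. (15). In particular, $Q(t)\ge V(t)\sim x_0/\sqrt{\pi t}$ for $t\ge t_*$, so the mean FPT diverges.

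To prove sharpness, take $h(t)=p_n(t/\ell+\Theta)$ with $\Theta$ uniform on $[0,1]$. Here the $p_n$ are smooth positive functions of period one and mean one that concentrate at the integers as $n\to\infty$. These DCs are stationary and ergodic, and satisfy $|Y|\le\ell$. Their clocks converge almost surely to that of periodic bursts,

$$
A(t)=\ell\,\lfloor t/\ell+\Theta\rfloor. \tag{16}
$$

For this clock, $F_D$ is the linear interpolation of $F$ between the multiples of $\ell$. The choice $\ell=t_*$ gives $F_D=F_*$ on $[0,t_*]$. For $t\ge t_*$, the constant DC attains the bound.

The largest excess that any DC can approach is thus $\max_t(F_*-F)\approx0.041$, near $t=0.091\,x_0^2$.

### B. Properties for ergodic DCs

We measure the deviation from Brownian motion by the Kolmogorov distance and the total variation distance,

$$
\varepsilon(x_0)=\sup_t|\Delta(t)|,\qquad \varepsilon_{\rm TV}(x_0)=\sup_E|P(\tau\in E)-P(T\in E)|.
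$$

**Property 3.** *There are positive constants $c_1,c_2,c_3$, depending only on the shape of the geometry, such that for every DC and every $x_0>0$,*

$$
c_1W(x_0^2)\le\varepsilon(x_0)\le c_2W(x_0^2), \tag{17}
$$

$$
\varepsilon(x_0)\le\varepsilon_{\rm TV}(x_0)\le c_3\sqrt{\varepsilon(x_0)}. \tag{18}
$$

*Both distances tend to zero as $x_0\to\infty$ if and only if the DC is ergodic.*

Rescaling time by $x_0^2$ maps the class of DCs onto itself, so we may take $x_0=1$. Equations (6) and (12) give $|\Delta(t)|\le K'w(t)$ for $t\ge1$. With Eq. (10), they give $|\Delta(t)|\le9K'W(1)$ for $t\le1$. This is the upper bound in Eq. (17).

For the lower bound, we use Eqs. (13), (9), and (11) in turn:

$$
\varepsilon\ge c\sup_{t_1\le t\le2t_1}w(t)=cW(t_1)\ge\frac{c}{9t_1^2}W(1).
$$

Equation (18) is proved in Appendix A. Finally, $|\phi'|\le1$ implies $w(t)\to\langle\phi(H_\infty-1)\rangle$. This limit vanishes exactly when the DC is ergodic.

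**Property 4.** *For nonconstant DCs and $x_0\ge1$, the speeds of convergence are as follows. The constants may now depend on the DC.*

*(a) Every DC has $\varepsilon(x_0)\ge c\,x_0^{-4}$. On the half-line, a periodic DC has $\varepsilon\asymp x_0^{-4}$ and $\varepsilon_{\rm TV}\asymp x_0^{-2}$. Thus both this bound and the square root in Eq. (18) are optimal.*

*(b) Every bounded ergodic equilibrium DC has $\varepsilon(x_0)\asymp\psi(x_0^2)$, where $\psi(t)>0$ is nonincreasing and tends to zero, and $t\psi(t)$ is nondecreasing. Conversely, every such $\psi$ is realized by an ergodic equilibrium DC that is itself a Markov process and has $1/2\le h\le3/2$. On the half-line, this DC also has $\Delta(x_0^2/16)\asymp\psi(x_0^2)$.*

*(c) For each $0<\beta<1$, there are two positive ergodic DCs with the same mean and the same autocovariance, one with $\varepsilon\asymp x_0^{-2\beta}$ and the other with $\varepsilon=O(x_0^{-1-\beta})$.*

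By Eq. (10), $W(1)=0$ would force $h\equiv1$. The lower bound in (a) is then Eq. (11) combined with Eq. (17). The other statements are proved in Appendix B.

The limit of long times at a fixed distance differs from the limit of distant targets, and ergodicity does not control it.

**Property 5.** *On the half-line,*

$$
0\le Q(t)-V(t)\le K'w(t)\qquad(t\ge x_0^2). \tag{19}
$$

*Hence the Brownian tail $Q(t)\sim x_0/\sqrt{\pi t}$ holds if $w(t)=o(t^{-1/2})$. This condition cannot be weakened to $O(t^{-1/2})$: for each $0<\beta<1$, there is a positive, bounded, ergodic Markov DC with $Q-V\asymp w\asymp t^{-\beta}$ at long times.*

Equation (19) follows from Eqs. (12) and (15). The example is given in Appendix B.

### C. Properties of the mean FPT

We define the mean delay by

$$
\delta=\int_0^\infty[Q(t)-V(t)]\,dt. \tag{20}
$$

The integrand is eventually nonnegative by Eq. (13), so $\delta$ exists in $(-\infty,\infty]$. It equals $\langle\tau\rangle-\langle T\rangle$ when $\langle T\rangle$ is finite. It remains meaningful on the half-line, where both means diverge.

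If $\langle1/h\rangle<\infty$, the clock $A$ has an inverse $\sigma$. Let $\eta(u)=1/h(\sigma(u))$ be the inverse DC at operational time $u$, and let $\langle X\rangle_h=\langle h(0)X\rangle$. Appendix C shows that $\eta$ is stationary with mean one under this weighted average. Its autocovariance is

$$
R(u)=\langle\eta(0)\eta(u)\rangle_h-1,\qquad |R(u)|\le R(0)=\langle1/h\rangle-1.
$$

**Property 6.** *(a) Suppose that $\langle1/h\rangle<\infty$, and that $R\ge0$ or $VR$ is integrable. Then*

$$
\delta=\int_0^\infty V(u)R(u)\,du. \tag{21}
$$

*(b) Every equilibrium DC has $\delta\ge0$, even if it can vanish.*

*(c) For every geometry and starting point, there is a positive, ergodic, finite-state Markov DC with $\delta<0$. Its values can be taken arbitrarily close to $D_m$.*

*(d) If $\langle T\rangle<\infty$, every DC satisfies*

$$
\tfrac12\langle T\rangle\le\langle\tau\rangle\le\langle1/h\rangle\langle T\rangle. \tag{22}
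$$

*The upper bound is attained by a time-independent random DC. No constant larger than $1/2$ is valid for all geometries.*

Part (a) is derived in Appendix C.

For (b), assume first that $\langle1/h\rangle<\infty$. Given $Z(0)$, the future of $Z$ and its time-reversed past are independent. By detailed balance, they have the same law. The weight $h(0)$ preserves both facts, because it is a function of $Z(0)$. For almost every $u>0$, the variables $\eta(u)$ and $\eta(-u)$ are the same functional of these two paths. Stationarity of $\eta$ then gives

$$
R(2u)=\big\langle[\eta(-u)-1][\eta(u)-1]\big\rangle_h=\Big\langle\big\langle\eta(u)-1\,\big|\,Z(0)\big\rangle^2\Big\rangle_h\ge0. \tag{23}
$$

Thus $\delta\ge0$ by Eq. (21). Appendix C removes the condition on $\langle1/h\rangle$.

For (c), we first show that $\langle\sin\omega T\rangle<0$ for some $\omega>0$. As $\Omega\to\infty$, the Dirichlet integral $\frac2\pi\int_0^\Omega\cos(\omega u)\sin(\omega T)\,d\omega/\omega$ converges boundedly to $\mathbf 1_{T>u}$ for $T\ne u$. Using $3-4\cos y+\cos2y=2(1-\cos y)^2$, we obtain

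$$
4F(u)-F(2u)=3V(0)-4V(u)+V(2u)=\lim_{\Omega\to\infty}\frac4\pi\int_0^\Omega(1-\cos\omega u)^2\,\frac{\langle\sin\omega T\rangle}{\omega}\,d\omega. \tag{24}
$$

If $\langle\sin\omega T\rangle$ were never negative, we would have $F(2u)\le4F(u)$ for all $u$. Iteration would give $F(2^{-n}u)\ge4^{-n}F(u)$, which contradicts Eq. (3c).

Fix such an $\omega$ and any $0<b<1$. Consider a ring of $n\ge3$ states with the distinct values

$$
h_j=\frac1{1+b\cos(2\pi j/n+1)}.
$$

Let state $j$ jump to $j+1$ at rate $\nu h_j$, where $\nu=n\omega/2\pi$. The stationary probabilities are $1/(nh_j)$, so $\langle h\rangle=1$. Under the weighted average, the initial state is uniform. In operational time, the jumps form a Poisson process of rate $\nu$. Therefore

$$
R(u)=\frac{b^2}{2}\operatorname{Re}e^{-z_nu},\qquad z_n=\nu\,(1-e^{2\pi i/n}).
$$

Since $\operatorname{Re}z_n>0$, Eq. (21) applies. Since $z_n\to-i\omega$ as $n\to\infty$, it gives

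$$
\delta=\frac{b^2}2\operatorname{Re}\frac{1-\langle e^{-z_nT}\rangle}{z_n}\ \longrightarrow\ \frac{b^2}{2}\,\frac{\langle\sin\omega T\rangle}{\omega}<0. \tag{25}
$$

Any sufficiently large $n$ proves (c). On the half-line, $\langle\sin\omega T\rangle=e^{-y}\sin y$ with $y=x_0\sqrt{\omega/2}$, so any $\pi<y<2\pi$ will do.

For (d), let

$$
U(u)=\int_0^\infty P(A(t)\le u)\,dt. \tag{26}
$$

Equation (5) gives $\langle\tau\rangle=\int_0^\infty f(u)U(u)\,du$. By Markov's inequality, $U(u)\ge\int_0^u(1-t/u)\,dt=u/2$. By Eq. (C2), $U(u)\le\langle1/h\rangle u$, with equality for a time-independent DC. These bounds prove Eq. (22).

To see that $1/2$ is optimal, start at the center of a $d$-dimensional ball. The first two moments of $T$ solve $\nabla^2m_1=-1$ and $\nabla^2m_2=-2m_1$ with zero boundary values. This gives

$$
\langle T\rangle=\frac{x_0^2}{2d},\qquad \frac{\operatorname{Var}T}{\langle T\rangle^2}=\frac2{d+2}.
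$$

Take the DCs that approximate Eq. (16), with $\ell=(1+r)\langle T\rangle$ and $r>0$. Because $|Y|\le\ell$, dominated convergence applies. Together with Chebyshev's inequality, it yields

$$
\langle\tau\rangle\to\ell\Big[\frac12+\sum_{k\ge1}V(k\ell)\Big]\le(1+r)\langle T\rangle\Big[\frac12+\frac{\pi^2}{3(d+2)r^2}\Big].
$$

Letting $d\to\infty$ and then $r\to0$ completes the proof.

### D. Case study

We apply the results to the two-state model of Ref. [11] on the half-line. The variable $h$ switches at rate $\lambda$ between positive values $h_\pm$ with $h_++h_-=2$. Its correlation time is $t_c=1/(2\lambda)$.

In operational time, the switching rates are $\lambda/h_\pm$. Hence

$$
R(u)=\Big(\frac1{h_+h_-}-1\Big)e^{-\gamma u},\qquad\gamma=\frac{2\lambda}{h_+h_-}.
$$

We insert this in Eq. (21) and use $\langle e^{-\gamma T}\rangle=e^{-x_0\sqrt\gamma}$. In physical units, the result is

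$$
\delta=\frac{(h_+-h_-)^2}{4}\,t_c\left[1-\exp\left(-\frac{x_0}{\sqrt{D_mt_ch_+h_-}}\right)\right]. \tag{27}
$$

For the parameters of Ref. [11], namely $D_m=0.6$, $t_c=1$, $h_+=5/3$, and $h_-=1/3$, this is $\delta=\frac49(1-e^{-\sqrt3\,x_0})$.

Equations (17) and (B1) give, uniformly in all parameters,

$$
\varepsilon(x_0)\asymp(h_+-h_-)^2\min(1,\,D_mt_c/x_0^2).
$$

The difference between the distributions therefore decays as $x_0^{-2}$, while the mean delay rises to a nonzero limit.

## V. Discussion

The closest earlier work is Ref. [11]. Properties 1 and 2 answer its question about vanishing DCs within the stationary class. They also show that the divergence of the mean FPT does not require ergodicity. Property 3 turns its limit statement into upper and lower bounds that match at every distance. It needs no mixing condition and no second moment, and it covers bounded domains as well.

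Three conclusions of Ref. [11] need qualification. First, the authors suggest that efficient transport to distant targets may require non-Markov or non-ergodic DCs. Their measure of efficiency is $\Delta(x_0^2/16)$. By Property 4(b), it can decay arbitrarily slowly for a bounded ergodic Markov DC. Second, they conclude that the range of efficient transport is fixed by the mean and the autocovariance of the DC. For bounded DCs, these two quantities do fix $\varepsilon$ up to constants. For unbounded DCs, they do not even fix its exponent, by Property 4(c). Third, their $t^{-3/2}$ tail for all ergodic DCs rests on an exchange of a limit and an average. Property 5 shows that the tail can fail, and gives a condition under which the survival probability does have the Brownian tail.

For the minimal DD model, Sposini, Chechkin, and Metzler found that the early advantage ends at a survival probability near $0.925$ [8]. Property 2 gives the model-independent counterpart. No DC has an advantage once the Brownian survival probability has fallen below $V(t_*)\approx0.766$.

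Sposini et al. proved by Jensen's inequality that a time-independent random DC lengthens the mean FPT [10]. They argued that the same holds in general transient regimes. Property 6(b) proves this under detailed balance, which covers their Ornstein-Uhlenbeck and birth-death models. Property 6(c) shows that it is false for general stationary DCs. An analogous question has been studied for queues with fluctuating arrival rates [12]. Levit and Reuveni recently obtained a finite mean FPT for a lattice walk on the half-line, using jump rates of infinite mean [13]. For diffusion with a stationary DC, Property 2 shows that an infinite mean is necessary for this effect.

Several of our tools are classical. The variance of the mixing variable has long been used to measure how far a Gaussian mixture is from a Gaussian [14,15]. Those results concern a single mixing variable, whereas an FPT distribution involves the clock at all times. The weighted average in Appendix C is the standard invariant measure of a time-changed flow [16]. Equation (24) adapts a familiar inequality for characteristic functions [17]. The concave majorant in Appendix B is a standard device in interpolation theory [18].

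Our results assume a scalar DC that is independent of the noise, and we have not optimized the constants in Property 3. We have also not found the DC that minimizes the mean FPT in a fixed geometry. On the half-line the possible gain is small, since Eq. (15) gives $\delta\ge-\int_0^{t_*}(F_*-F)\,dt\approx-0.007\,x_0^2$.

## VI. Conclusions

For every nonnegative stationary DC with finite mean, one truncated variance of the time-averaged DC determines, up to constants, how far the FPT distribution is from the Brownian one. On the half-line, the early advantage has a sharp maximal size and a sharp maximal duration.

The effect on the mean FPT depends on the dynamics of the DC. Equilibrium fluctuations never shorten it. Driven fluctuations, such as a cycle of conformations, can shorten it at the same mean DC, by at most a factor of two.

## Appendix A: Bound in total variation

The first inequality in Eq. (18) is immediate. For the second, take $x_0=1$. Since $T$ is finite, $\varepsilon_{\rm TV}=\int_0^\infty(f-g)_+\,dt$.

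Let $\chi(y)=|y|/(1+|y|)$. This function is subadditive and satisfies

$$
\chi^2\le\phi,\qquad |y|\chi(y')\le\phi(y)+\phi(y').
$$

Divide the time axis into $I_0=[0,1]$ and $I_k=[2^{k-1},2^k]$ for $k\ge1$, and put $L=2^k$. For $t\in I_k$ and $a\ge0$,

$$
f(t)-f(a)\le K'L^{-1-\theta}\chi\big((a-t)/L\big). \tag{A1}
$$

For $|a-t|\le L/4$, this follows from the bound on $f'$ in Eq. (3a). Otherwise $\chi\ge1/5$, and it follows from the bound on $f(t)$.

By stationarity, for every $s$,

$$
f(t)-g(t)=\big\langle h(s)\,[f(t)-f(t+Y(s)-Y(s-t))]\big\rangle.
$$

We apply Eq. (A1) and subadditivity, average over $s\in[0,L]$, and integrate over $t\in I_k$. The result is

$$
\int_{I_k}(f-g)_+\,dt\le K'L^{-\theta}(J_1+J_2), \tag{A2}
$$

where

$$
J_1=\frac1L\int_0^L\langle h(s)\chi(Y(s)/L)\rangle\,ds,\qquad J_2=\frac1L\int_{-L}^L\langle H(L)\chi(Y(r)/L)\rangle\,dr.
$$

Write $W=W(1)\ge W(L)$. Equation (10) and the Cauchy-Schwarz inequality give $\langle\chi(Y(s)/L)\rangle\le3\sqrt W$ for $|s|\le L$.

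In $J_1$, substitute $h=1+Y'$. Along each path, the term containing $Y'$ integrates to

$$
\int_0^{H(L)-1}\chi(y)\,dy\le\phi(H(L)-1).
$$

Hence $J_1\le3\sqrt W+W$.

In $J_2$, use $H\chi(y')\le\chi(y')+\phi(H-1)+\phi(y')$. Hence $J_2\le2(3\sqrt W+10W)$.

Because $W\le2$, summing Eq. (A2) over $k$ gives $\varepsilon_{\rm TV}\le K'\sqrt W$. The lower bound in Eq. (17) then yields Eq. (18).

## Appendix B: Speeds of convergence and long-time tails

**Periodic DC.** Let $h(t)=1+\frac12\cos(t+2\pi\Theta)$. Then $|Y|\le1$, so $W(L)\le L^{-2}$ and $\varepsilon\asymp x_0^{-4}$. A direct calculation gives $\langle h(t)Y(t)\rangle=\frac18\sin t$. On $[x_0^2,2x_0^2]$, Taylor's theorem and Eqs. (4) and (5) give

$$
g(t)-f(t)=\tfrac18f'(t)\sin t+O(x_0^{-6}),\qquad |f'(t)|\asymp x_0^{-4}.
$$

Integration gives $\varepsilon_{\rm TV}\ge c\,x_0^{-2}$ for large $x_0$. Together with Eq. (18), this completes Property 4(a).

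**Restriction on equilibrium speeds.** For a bounded equilibrium DC, the spectral theorem gives the autocovariance of $h$ as $C(t)=\int e^{-\lambda t}\mu(d\lambda)$, with a finite positive measure $\mu$. Thus

$$
\operatorname{Var}H(t)=\int k(\lambda t)\,\mu(d\lambda),\qquad k(s)=2\int_0^1(1-r)e^{-sr}dr\asymp\min(1,1/s). \tag{B1}
$$

The function $k(s)$ decreases, while $sk(s)=2\int_0^1(1-e^{-sr})\,dr$ increases. Therefore $\psi=\operatorname{Var}H$ has the stated monotonicity. It tends to zero by ergodicity and boundedness, and $W\asymp\psi$. Equation (17) gives the first half of Property 4(b).

**A family of equilibrium DCs.** Let $\pi$ be a distribution of pairs $(\lambda,\zeta)$ with $0<\lambda\le1$, $\zeta>-1$, $\langle\zeta\,|\,\lambda\rangle=0$, and $\langle\zeta^2\rangle<\infty$. The process holds its state for an exponential time of rate $\lambda$. It then draws a new state from $\lambda\pi/\langle\lambda\rangle$. We set $h=1+\zeta$.

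Under $\pi$, the probability flux between two states is $\lambda\lambda'\pi\pi'/\langle\lambda\rangle$, which is symmetric. Hence $\pi$ is stationary and detailed balance holds. Given the sequence of rates and the jump times, the values of $\zeta$ in different sojourns are independent and centered. It follows that

$$
C(t)=\langle\zeta^2e^{-\lambda t}\rangle,\qquad\operatorname{Var}H(t)=\langle\zeta^2k(\lambda t)\rangle\to0. \tag{B2}
$$

All these DCs are therefore ergodic.

**Realization of a given speed.** Given $\psi$, let $G(t)=t$ on $[0,1]$ and $G(t)=t\psi(t)/\psi(1)$ for $t\ge1$. Let $\hat G$ be the least concave majorant of $G$. The monotonicity assumptions give $G(s)\le G(t)(1+s/t)$, so $G\le\hat G\le2G$. They also give $G(s)\le s$, so $\hat G(t)=t$ on $[0,1]$.

The right derivative $\hat G'$ thus equals one on $[0,1)$ and decreases to zero. Define the law of $\lambda$ by $P(1/\lambda>s)=\hat G'(s)$, and take $\zeta=\pm(1+\lambda)/4$ with equal probabilities. The value of $h$ determines the state, so $h$ is Markov. By Eq. (B2), for $t\ge1$,

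$$
\operatorname{Var}H(t)\asymp\frac{\langle\min(t,1/\lambda)\rangle}{t}=\frac{\hat G(t)}{t}\asymp\psi(t).
$$

Hence $\varepsilon(x_0)\asymp\psi(x_0^2)$.

At $t_s=x_0^2/16$, the clock lies in $[x_0^2/32,\,3x_0^2/32]$. On the half-line, $f'$ is positive and of order $x_0^{-4}$ throughout this interval. Equation (6) then gives $\Delta(t_s)\asymp\operatorname{Var}H(t_s)\asymp\psi(x_0^2)$. This completes Property 4(b).

**Equal autocovariances with different speeds.** Let $P(\lambda\le s)=s^\beta$ on $(0,1]$. For the first DC, take $\zeta=\pm1/2$ with equal probabilities. Equation (B2) gives $w(t)\asymp t^{-\beta}$.

For the second DC, take $\zeta=1/(2\lambda)$ with probability $\lambda^2/(1+\lambda^2)$, and $\zeta=-\lambda/2$ otherwise. Then

$$
\langle\zeta\,|\,\lambda\rangle=0,\qquad\langle\zeta^2\,|\,\lambda\rangle=\tfrac14,\qquad\langle|\zeta|\;|\,\lambda\rangle\le\lambda.
$$

The two autocovariances coincide by Eq. (B2). For the second DC, write $H(t)-1=y_1+y_2$, where $y_1$ collects the sojourns with $\lambda>t^{-1/2}$. Since $\phi(y_1+y_2)\le y_1^2+|y_2|$,

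$$
w(t)\le\tfrac14\big\langle k(\lambda t)\mathbf 1_{\lambda>t^{-1/2}}\big\rangle+\big\langle\lambda\mathbf 1_{\lambda\le t^{-1/2}}\big\rangle\le K't^{-(1+\beta)/2}.
$$

Equation (17) now gives Property 4(c).

**A non-Brownian tail.** Keep the same law of $\lambda$, and take $\zeta=\pm(1-\lambda)$ with equal probabilities. Then $0<h<2$, $h$ is Markov, and $w(t)\asymp t^{-\beta}$.

For $t\ge1$, consider the event that initially $\zeta<0$ and $\lambda\le1/t$, and that no jump occurs before time $t$. Its probability is at least $t^{-\beta}/(2e)$. On this event, $A(t)=\lambda t\le1$. Equations (6), (13), and (14) then give $Q(t)-V(t)\ge c\,t^{-\beta}$ for large $t$. Equation (19) supplies the matching upper bound, which completes Property 5.

## Appendix C: Formula for the mean delay

**Truncation.** If $U(u)=\infty$ for some $u$, Eqs. (6), (13), and (14) give $\delta=\infty$. Assume now that $U$ is finite. Take $x_0=1$, and for $L\ge t_1$ define

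$$
V_L(a)=B(a,L)\mathbf 1_{a\le L}=\int_0^L[f(u)-f(L)]\mathbf 1_{a\le u}\,du.
$$

By Eqs. (3) and (13), $V_L$ is nonnegative and increases to $V$ as $L\to\infty$.

For $L'>L$, the function $V_{L'}-V_L$ is continuously differentiable, with second derivative $-f'\mathbf 1_{(L,L')}\ge0$. It is therefore convex. By Jensen's inequality, the integrable function $\langle V_L(A(t))\rangle-V_L(t)$ increases with $L$. Its limit is $Q(t)-V(t)$. Monotone convergence and Fubini's theorem give

$$
\delta=\lim_{L\to\infty}\int_0^L[f(u)-f(L)]\,[U(u)-u]\,du. \tag{C1}
$$

**Stationarity in operational time.** Suppose that $\langle1/h\rangle<\infty$. Then $h>0$ at almost all times. The proof of Property 1, applied in both time directions, gives $A(\pm\infty)=\pm\infty$. Thus $\sigma=A^{-1}$ exists, and $\sigma(u)=\int_0^u\eta$.

Let $X$ be a bounded functional of the path of $h$, and let $X_t$ be its value on the path shifted by $t$. Put $\Gamma(u)=\langle h(0)X_{\sigma(u)}\rangle$. By stationarity, $\Gamma(u)=\langle h(s)X_{\sigma(A(s)+u)}\rangle$ for every $s$. Averaging over $s\in[0,L]$ and substituting $a=A(s)$ gives

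$$
\Gamma(u)=\frac1L\Big\langle\int_0^{A(L)}X_{\sigma(a+u)}\,da\Big\rangle.
$$

Hence $|\Gamma(u)-\Gamma(0)|\le2|u|\sup|X|/L$ for every $L$, so $\Gamma$ is constant. Shifting $h$ by $\sigma(u)$ shifts $\eta$ by $u$. Therefore $\eta$ is stationary under the weighted average, with $\langle\eta\rangle_h=1$ and $\langle\eta^2\rangle_h=\langle1/h\rangle$.

Since $h(0)\eta(0)=1$, we have $\langle\eta(u)\rangle=\langle\eta(0)\eta(u)\rangle_h=1+R(u)$. It follows that

$$
U(u)=\langle\sigma(u)\rangle=u+\int_0^uR(v)\,dv. \tag{C2}
$$

Substitution in Eq. (C1) gives $\delta=\lim_L\int V_LR$. Monotone convergence when $R\ge0$, or dominated convergence when $VR$ is integrable, yields Eq. (21).

**Equilibrium DCs that can vanish.** For $0<p<1$, the process $(1-p)h+p$ is an equilibrium DC bounded away from zero. By Eqs. (23) and (C2), its function $U_p$ satisfies $U_p(u)\ge u$. Its clock is at least $(1-p)A(t)$, so

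$$
U(u)\ge U_p((1-p)u)\ge(1-p)u.
$$

Letting $p\to0$ gives $U(u)\ge u$. If $U$ is infinite somewhere, then $\delta=\infty$. Otherwise, since $f(u)\ge f(L)$ on $[u_0,L]$, the integral in Eq. (C1) is at least $-f(L)\int_0^{u_0}[U(u)-u]\,du$. This bound tends to zero, so $\delta\ge0$. This completes Property 6(b).
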